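\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Components of strata]{A short proof of Walker's theorem on strata of quadratic differentials over Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walker's count of the components of strata of quadratic differentials over $\T_g$ that have at least $g$ simple zeroes, or have only even zeroes, at least $g$ of them double. Allowing $g$ of the zeroes to collide gives a space that is connected by Riemann--Roch, and one residue computation shows that it is smooth in codimension one. The original statement has a single exception, the genus two stratum $\Q_2(1,1,2)$, which has six components.
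\end{abstract}

\maketitle

\section{Introduction}
Let $\T_g$ be the Teichm\"uller space of genus $g\ge 2$, and write $K$ for the canonical bundle of a surface $M\in\T_g$. Given a partition $\lambda=(k_1,\dots,k_s)$ of $4g-4$ into positive integers, the stratum $\Q_\lambda=\Q_g(k_1,\dots,k_s)$ consists of the pairs $(M,q)$ such that $q\in H^0(M,K^2)$ has zeroes of orders $k_1,\dots,k_s$ and is not the square of an Abelian differential. Exponents in a partition indicate repeated entries.

Over moduli space, the components of strata were found by Kontsevich and Zorich \cite{KZ} for Abelian differentials, and by Lanneau \cite{L} for quadratic differentials (see also \cite{CM}). Over $\T_g$, the Abelian case is treated by Calderon \cite{C} and Calderon and Salter \cite{CS}. Before them, Walker \cite{W} counted the components of quadratic strata with many simple or double zeroes.

Her upper bound comes from the map that forgets $g$ zeroes. It requires this map to be generically injective on every component, and it appeals to Lanneau's classification. Her lower bound uses holonomy and Dehn twists. The genericity is asserted in \cite{W} on the basis of Riemann--Roch, but it needs an estimate for the locus of special divisors, and it can fail in genus two. For simple zeroes, Chen and Larson \cite[\S 2.2]{CL} have recently estimated this locus by comparing it with strata of meromorphic differentials.

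The proof below makes such an estimate unnecessary. Once the $g$ zeroes may collide, the fibers of the forgetful map are projective spaces, and we use only that they are connected. Section \ref{sec:back} contains the one computation we need. It gives the upper bounds in Section \ref{sec:up} and the lower bounds in Section \ref{sec:low}, for both families at once. No earlier result about strata is used.

\begin{theorem}\label{thm:main}
Suppose that $m\ge g\ge 2$.
\begin{enumerate}
\item Each stratum $\Q_g(1^m,k_1^{n_1},\dots,k_l^{n_l})$ is nonempty and connected, except for $\Q_2(1,1,2)$, which has exactly six components.
\item If all $k_i$ are even, the number of components of $\Q_g(2^m,k_1^{n_1},\dots,k_l^{n_l})$ is $2^{2g}-1$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{W} with one correction: the statement there includes $\Q_2(1,1,2)$, for which it is false. From \cite{W} we keep the ideas of forgetting $g$ zeroes and of labeling components by roots of $K^2$. For simple zeroes, the space in which collisions are allowed also appears in \cite{CL}. Deducing irreducibility from connectedness and smoothness is familiar from Brill--Noether theory \cite{FL}, and our way of passing the singular points is the hypersurface case of Hartshorne's connectedness theorem \cite{H}.

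\section{Background}\label{sec:back}
Let $\Div^e$ and $\Pic^e$ be the complex manifolds over $\T_g$ whose fibers parametrize effective divisors and line bundles of degree $e$. Taking divisors embeds the projectivization $\P\Q_\lambda$ in $\Div^{4g-4}$. Since $\C^*$ is connected, we may count components in $\P\Q_\lambda$. If $r$ divides $4g-4$, the $r$th roots of $K^2$ form a covering of $\T_g$ of degree $r^{2g}$. It is trivial because $\T_g$ is simply connected, and by an \emph{$r$th root} we mean one of its sections.

We use Serre duality to identify $H^0(M,K)$ with the dual of $H^1(M,\OO)$, the tangent space of $\Pic^e(M)$. The image of the differential of the Abel--Jacobi map $\Div^e(M)\to\Pic^e(M)$ at $E$ then has annihilator $H^0(M,K(-E))$ \cite[Chapter IV, \S 1]{ACGH}.

We also need the following textbook facts about analytic subsets of a complex manifold \cite[Chapter 1]{Ch}. At any common point of two such sets, their intersection has codimension at most the sum of their codimensions. In particular, each irreducible component of a set locally defined by $g$ equations has codimension at most $g$. Irreducible components form a locally finite family, and a point on two of them is singular. Removing a closed analytic subset from an irreducible set leaves it connected or empty.

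Now consider a holomorphic family of degree zero line bundles on surfaces $M_t$, trivial on $M_0=M$. Choose transition functions that equal $1$ at $t=0$. Their logarithms define classes in $H^1(M_t,\OO)$ that lift the family from $\Pic^0(M_t)$ and vanish at $t=0$. The \emph{derivative} of the family is the derivative of this lift. It is the class in $H^1(M,\OO)$ given by the $t$-derivatives of the transition functions at $t=0$.

We compute it for a \emph{Schiffer variation} \cite{SS}. Let $q\ne0$ be a holomorphic quadratic differential on $M$ with divisor $\Delta$. At a point $y$ outside $\Delta$, take a coordinate $z$ centered at $y$ with $q=dz^2$ on $|z|<3\varepsilon$. For $|t|<\varepsilon^2$ the map
$$\zeta=z+t/z$$
is injective on $\varepsilon\le|z|\le2\varepsilon$. Remove the disc $|z|\le\varepsilon$ from $M$, and use this map to glue in the region of the $\zeta$-plane enclosed by the image of $|z|=2\varepsilon$. We get a holomorphic family $M_t$ in $\T_g$ with $M_0=M$. Each $M_t$ carries the divisor $\Delta$, which the surgery does not touch.

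\begin{lemma}\label{lem:res}
As $y$ varies, the derivatives of the families $K_{M_t}^2(-\Delta)$ span a subspace of $H^1(M,\OO)$ whose annihilator is $\{\omega\in H^0(M,K):\omega^2\in\C q\}$. This subspace therefore has dimension $g-1$ if $q$ is a square, and $g$ otherwise.
\end{lemma}

\begin{proof}
The bundle $K_{M_t}^2(-\Delta)$ is trivialized by $q$ on the old part of the surface and by $d\zeta^2$ on the new disc. The transition function is $d\zeta^2/dz^2=(1-t/z^2)^2$, whose derivative at $t=0$ is $-2/z^2$. Its pairing with $\omega=w(z)\,dz$ is
$$\operatorname{Res}_{z=0}\frac{-2w(z)}{z^2}\,dz=-2w'(0).$$
This vanishes for every $y$ exactly when $\omega/\sqrt q$ is locally constant outside $\Delta$, that is, when $\omega^2\in\C q$.
\end{proof}

The rank in Lemma \ref{lem:res} is known from the deformation theory of strata; see \cite{P}, \cite{S} and \cite{BCGGM}, and compare \cite{V}. Working in a flat coordinate reduces it to the residue above.

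\section{Upper Bounds on Connected Components}\label{sec:up}
Write the partitions of Theorem \ref{thm:main} as
$$\lambda=(r^g,ra_1,\dots,ra_n),\qquad r\in\{1,2\},\quad n\ge 0,\quad a_i\ge1,$$
so that any further zeroes of order $r$ are listed among the $ra_i$. \emph{If $r=1$ we assume $g\ge3$}; the two strata this omits are treated in Proposition \ref{prop:two}. For an $r$th root $L$, let $\P\Q_\lambda^L$ be the part of $\P\Q_\lambda$ where $\OO(\frac1r\dv q)\cong L$. If $r=1$, the only root is $K^2$. If $r=2$, the root $K$ corresponds exactly to the squares. So $\P\Q_\lambda$ is the disjoint union of the $\P\Q_\lambda^L$ with $L\neq K$, and we fix such a root $L$.

\begin{theorem}\label{thm:up}
$\P\Q_\lambda^L$ has at most one component.
\end{theorem}

Let $B$ be the space of tuples $b=(M,p_1,\dots,p_n)$, where $M\in\T_g$ and the $p_i$ are distinct points of $M$. It is a connected complex manifold of dimension $N=3g-3+n$. Put $D=\sum a_ip_i$, and define
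$$X=B\times_{\T_g}\Div^g,\qquad Z=\{(b,E)\in X:\OO(D+E)\cong L\}.$$
The divisor $E$ may have multiple points and may meet $D$. Each point of $Z$ determines, up to scale, a quadratic differential $q$ with divisor $r(D+E)$. We call the point a \emph{square} if $q$ is one. There are no squares when $r=2$, since $L\ne K$.

Distinct roots are disjoint sections. Hence, near any of its points, $Z$ is the zero set of
$$\Phi:X\to\Pic^0,\qquad \Phi(b,E)=K^2(-rD-rE).$$
Lifting to $H^1(M,\OO)$, we regard $\Phi=0$ locally as $g$ holomorphic equations. As $\dim X=N+g$, every irreducible component of $Z$ has dimension at least $N$.

Divide $X$ into finitely many \emph{pieces} according to the multiplicities of $E$ at $p_1,\dots,p_n$ and the unordered list of its other multiplicities. If $E$ has $j$ distinct points outside $D$, its piece is a locally closed submanifold of dimension $N+j$. The only piece with $j=g$ is the open set $X^\circ$ where $E$ is reduced and disjoint from $D$, and its complement is analytic. The map $(b,E)\mapsto r(D+E)$ takes $Z\cap X^\circ$ continuously onto $\P\Q_\lambda^L$.

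A Schiffer variation carries $D$ and $E$ along unchanged, so it stays in one piece $Y$. By Lemma \ref{lem:res}, the differential of $\Phi|_Y$ has rank $g$ at non-squares and at least $g-1$ at squares. Thus, for $x\in Z\cap Y$,
\begin{equation}\label{eq:dim}
\dim_x(Z\cap Y)\le
\begin{cases}
N+j-g&\text{if $x$ is not a square,}\\
N+j-g+1&\text{if $x$ is a square.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sing}
If $r=2$, then $Z$ is smooth. If $r=1$, its singular set has dimension at most $N-2$.
\end{lemma}

\begin{proof}
At a singular point, some $\omega\ne0$ annihilates the image of $d\Phi$. Lemma \ref{lem:res} gives $\omega^2\in\C q$, so $r=1$ and $2\dv\omega=D+E$. If we vary $E$ alone, $\Phi$ is the Abel--Jacobi map up to sign and translation, so also $\dv\omega\ge E$. Therefore $D\ge E$, and the point lies in a piece with $j=0$. By \eqref{eq:dim}, these pieces meet $Z$ in dimension at most $N-g+1\le N-2$.
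\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
The projection $Z\to B$ is proper. Its fiber over $b$ is the projective space $|L(-D)|$, which is nonempty by Riemann--Roch because $L(-D)$ has degree $g$. A closed surjection with connected base and connected fibers has connected total space, so $Z$ is connected.

If $Z$ were reducible, two of its irreducible components would therefore meet at some point $x$. Since $d\Phi$ has rank at least $g-1$, near $x$ they both lie in a manifold of dimension $N+1$. Their intersection would then have dimension at least $N-1$. It consists of singular points, contrary to Lemma \ref{lem:sing}. So $Z$ is irreducible. Hence $Z\cap X^\circ$ is connected or empty, and so is its image $\P\Q_\lambda^L$.
\end{proof}

\section{Lower Bounds}\label{sec:low}
We keep the assumptions of Section \ref{sec:up}. Within a stratum the zeroes move continuously and do not collide. The root $\OO(\frac1r\dv q)$ is therefore locally constant, and each $\P\Q_\lambda^L$ is open and closed in $\P\Q_\lambda$. It remains to see that all roots $L\ne K$ occur.

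\begin{theorem}\label{thm:low}
$\P\Q_\lambda^L$ is nonempty.
\end{theorem}

\begin{proof}
Outside $X^\circ$ we have $j\le g-1$. At a square we have $r=1$, so $g\ge3$ and $E$ has even multiplicity at each point outside $D$. This gives $j\le\lfloor g/2\rfloor\le g-2$. By \eqref{eq:dim}, $Z\setminus X^\circ$ has dimension at most $N-1$. But $Z$ is nonempty and has dimension at least $N$, so it meets $X^\circ$.
\end{proof}

The two remaining strata can be described by hand.

\begin{prop}\label{prop:two}
$\Q_2(1^4)$ is nonempty and connected, and $\Q_2(1,1,2)$ has exactly six components.
\end{prop}

\begin{proof}
In genus two, $H^0(M,K^2)=\operatorname{Sym}^2H^0(M,K)$. A binary quadratic form factors, so the divisors of quadratic differentials are exactly the sums $(x+\iota x)+(y+\iota y)$, where $\iota$ is the hyperelliptic involution. In particular $\Q_2(1^4)$ is nonempty. It is the complement of an analytic subset in a vector bundle over $\T_2$, and so is connected.

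The divisors of type $(1,1,2)$ are the sums $2w+y+\iota y$ in which $w$ is a Weierstrass point and $y$ is not. The Weierstrass points form a six-sheeted covering of the simply connected space $\T_2$, and hence six disjoint sections $w_1,\dots,w_6$ of the universal curve. The index $i$ with $w=w_i$ is locally constant on $\P\Q_2(1,1,2)$. The set with a given index is a continuous image of the universal curve minus these six sections, so it is nonempty and connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:two} covers the case $r=1$, $g=2$. In all other cases, Theorems \ref{thm:up} and \ref{thm:low} show that the components of $\P\Q_\lambda$ are precisely the sets $\P\Q_\lambda^L$ with $L\ne K$. There is one such root when $r=1$, and there are $2^{2g}-1$ when $r=2$.
\end{proof}

Walker also remarks on an upper bound of $3^{2g}$ for $\lambda=(3^g,3a_1,\dots,3a_n)$. For $g\ge5$ our argument with $r=3$ shows that this is the exact number of components. Indeed, singular points of $Z$ are squares by Lemma \ref{lem:res}, and squares have $j\le\lfloor g/2\rfloor\le g-3$. So \eqref{eq:dim} again bounds the dimension of the singular set by $N-2$, and the rest of the proof is the same.

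\end{document}
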